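# A DIMENSION-FREE DUALITY PRINCIPLE FOR BEST-OF AND WORST-OF OPTIONS

Claude

*Autonomous unpublished manuscript*

A change of numéraire turns an exchange option into a call on one cross rate, but it removes only one dimension from an option on the best or the worst of $d$ assets. We prove that the one-dimensional dual problems nevertheless control these options, with a loss that does not depend on $d$. Suppose that in a positive martingale model no exchange option costs more than in a given Black–Scholes model. Then every best-of option costs at most its Black–Scholes price with volatilities multiplied by 10, and every worst-of option costs at least its Black–Scholes price with volatilities multiplied by 14. Weights and strikes are arbitrary, and no constant multiplies the price. A version for general semimartingales carries an explicit entropy factor. The theorem yields static superhedges, and a Gaussian comparison principle for the Bayes error and the mutual information of statistical experiments.

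**1. Introduction.** Eberlein, Papapantoleon and Shiryaev (2009), cited below as EPS, set out to replace the valuation of an option on several assets by a problem in one dimension. Their tool is an Esscher change of measure, which gives exact identities for swap and quanto options. For an option on the best or the worst of $d$ assets, the same change of measure leaves $d-1$ dimensions. We ask how much the one-dimensional dual problems say about such options when $d$ is large.

Our main result, Theorem 4.1, shows that they control them up to a universal factor in volatility. Let $\sigma_1,\dots,\sigma_d$ be vectors, and suppose that the total implied volatility of each cross rate $S^i/S^j$ is at most $|\sigma_i-\sigma_j|$ at all strikes. Then, for all weights $a_k>0$ and a standard normal vector $G$,

$$E\max_k a_kS^k_T\le E\max_k a_k\exp\big(10\langle\sigma_k,G\rangle-50|\sigma_k|^2\big).$$

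The reverse inequality holds for the minimum, with the volatilities multiplied by 14. Nothing is assumed about the dependence among three or more assets. If the bounds on the cross rates fail in the tails, as they usually do when prices jump, an entropy factor appears. It can be estimated from the dual characteristics computed in EPS, and it cannot be omitted.

Price comparisons based on ordering the characteristics of two models were obtained by Bergenthum and Rüschendorf (2006). Model-free bounds from quoted options are studied by Hobson, Laurence and Wang (2005), Tankov (2011), Lux and Papapantoleon (2017) and Neufeld, Papapantoleon and Xiang (2023), by means of copula bounds or optimization. We know of no earlier dimension-free comparison of the kind above.

The closest results concern Gaussian processes. Talagrand (1987) bounded the expected supremum of a process with subgaussian increments by a constant times its Gaussian counterpart. Liu (2025) and van Handel (2025) strengthened this theorem; see also Song and Talagrand (2026). Zadik (2026) gave a Bayesian proof through the integrated mean squared error, and the preprint arXiv:2612.31552 makes that functional two-sided with explicit constants. These results are additive, and they assume increment bounds under a single measure. Mourtada (2023) studied the quantity that is here the Black–Scholes best-of price with equal weights. He proved that it decreases under contractions of the vectors $\sigma_k$, and he determined its logarithm up to a constant factor.

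Two difficulties separate these results from ours. Our increments are controlled under $d$ different measures, which may be nearly singular. Moreover, a constant factor in the logarithm of the price can mean a power of $d$ in the price, so the leading term must be kept exactly.

We use Zadik's area argument, and chaining with mutual information as in Asadi, Abbe and Verdú (2018) and Liu (2025). To these we add a change of numéraire at every link of the chain, and an inequality for the information lost by posterior resampling (Lemma 3.2). That loss pays for the first link and preserves the leading term. The worst-of option also requires a transport argument.

Section 2 introduces the model and the dual cumulants, and Section 3 contains the Gaussian estimates. The comparison theorem is proved in Section 4. Section 5 gives applications, and examples that show the limits of the theorem.

**2. Exponential semimartingale models and dual cumulants.** 1. Let $H$ be an $\mathbb R^d$-valued semimartingale on $[0,T]$ with $H_0=0$ and characteristics $(B,C,\nu)$, in the notation of Jacod and Shiryaev (2003). We assume that each $S^k=e^{H^k}$ is a $P$-martingale, and we write $p_k=S^k_T$. The dual measure $dP_k=p_k\,dP$ is the Esscher transform with parameter $\mathbf e_k$, and $E_k$ denotes its expectation. The exchange option of Margrabe (1978) is a call under a dual measure:

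$$(2.1)\qquad \mathbb M_{ij}(K):=E(p_i-Kp_j)^+=E_j\big(e^{H^i_T-H^j_T}-K\big)^+,\qquad K>0.$$

For $a\in(0,\infty)^d$, the *best-of* and *worst-of* prices are

$$\mathbb B(a)=E\max_k a_kp_k,\qquad \mathbb W(a)=E\min_k a_kp_k.$$

Cash may be one of the assets. If $S^1\equiv1$ and $a_1=K$, then $\mathbb B(a)-K$ is the price of a call on the maximum of the other weighted assets, and $K-\mathbb W(a)$ is the price of a put on their minimum.

2. Fix $\sigma_1,\dots,\sigma_d\in\mathbb R^{d'}$ and put $v_{ij}=|\sigma_i-\sigma_j|$. Let $G$ be standard normal in $\mathbb R^{d'}$, with density $\varphi$. A superscript $\lambda\sigma$ denotes a price in the Black–Scholes model with terminal values $\exp(\lambda\langle\sigma_k,G\rangle-\lambda^2|\sigma_k|^2/2)$. Thus

$$(2.2)\qquad \mathbb B^{\lambda\sigma}(a)=\int\max_k a_k\varphi(y-\lambda\sigma_k)\,dy,\qquad \mathbb W^{\lambda\sigma}(a)=\int\min_k a_k\varphi(y-\lambda\sigma_k)\,dy.$$

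3. The *dual cumulants* of the model are

$$\Lambda_{ij}(z)=\log E_i\,e^{z(H^i_T-H^j_T)}=\log E\,p_i^{1+z}p_j^{-z}.$$

In the Black–Scholes model with $\lambda=1$ they equal $z(z+1)v_{ij}^2/2$. We shall use the condition

$$(2.3)\qquad \Lambda_{ij}(z)\le\tfrac12z(z+1)v_{ij}^2.$$

DEFINITION 2.1. Put $z_n=12\cdot2^n$ for $n\ge0$. Let $N_n$ be the least number of classes in a partition of $\{1,\dots,d\}$ such that (2.3) holds at $z=z_n$ for all ordered pairs within a class. The *tail entropy* of the model relative to $\sigma$ is

$$R=\sum_{n\ge0}2^{-n}\log N_n.$$

The partition into singletons is always admissible, so $R$ is finite for every model and every $\sigma$.

PROPOSITION 2.2. (i) *If $\mathbb M_{ij}(K)\le\mathbb M^\sigma_{ij}(K)$ for all $K>0$, then (2.3) holds for all $z>0$.*

(ii) *Let $H$ be quasi-left-continuous, $u=\mathbf e_i-\mathbf e_j$ and $z\ge1$. Then (2.3) holds if*

$$(2.4)\qquad u^\top C_Tu+\big((u^\top x)^2e^{z|u^\top x|+x^i}\big)*\nu_T\le v_{ij}^2\qquad\text{a.s.}$$

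PROOF. For $x,y>0$,

$$x^{1+z}y^{-z}=z(z+1)\int_0^\infty(x-Ky)^+K^{z-1}\,dK.$$

Taking expectations in both models proves (i).

For (ii), put $Y=u^\top H$. By Theorem 4.1 of EPS, or by Girsanov's theorem, its second and third characteristics under $P_i$ are $C^u=u^\top Cu$ and the image $\nu^u$ of $e^{x^i}\nu$ under $x\mapsto u^\top x$. By (2.4), $zY$ is exponentially special under $P_i$. Let $k(z)$ be its Laplace cumulant process, which is continuous. Since $e^{-Y}$ is a $P_i$-martingale, $k(-1)=0$. Therefore

$$k(z)=k(z)+zk(-1)=\tfrac12z(z+1)C^u+\big(e^{zy}-1+z(e^{-y}-1)\big)*\nu^u.$$

By Taylor's formula the integrand is at most $z(z+1)y^2e^{z|y|}/2$. Hence $k(z)_T\le z(z+1)v_{ij}^2/2$. The process $e^{zY-k(z)}$ is a positive local $P_i$-martingale [Kallsen and Shiryaev (2002)], so its expectation is at most 1. □

**3. Gaussian observations and Black–Scholes prices.** 1. We write $D(\cdot\|\cdot)$ for relative entropy and $I(\cdot\,;\cdot)$ for mutual information. Besides the chain rule and the data processing inequality, we need three known facts. The first is the entropy inequality

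$$(3.1)\qquad E_Qf\le D(Q\|Q')+\log E_{Q'}e^f.$$

The second is the transport inequality of Talagrand (1996): a random vector $V$ can be coupled with $G$ so that

$$(3.2)\qquad \tfrac12E|V-G|^2\le D(\operatorname{Law}V\,\|\operatorname{Law}G).$$

In particular, a law with mean $x'$ has entropy at least $|x'-x|^2/2$ relative to the law of $x+G$.

For the third, let $L$ be a random index in $\{1,\dots,d\}$, independent of $G$. For $s\ge0$ put

$$Y_s=s\sigma_L+G,\qquad m(s)=E\big|\sigma_L-E[\sigma_L\mid Y_s]\big|^2,\qquad \mathcal I(s)=I(L;Y_s).$$

The function $m$ is nonincreasing, and Guo, Shamai and Verdú (2005) proved that

$$(3.3)\qquad \mathcal I(s)=\int_0^s t\,m(t)\,dt.$$

2. The first lemma is the area argument of Zadik (2026), with offsets and an arbitrary starting point. See also Pathak and Zhivotovskiy (2026).

LEMMA 3.1. *For $b\in\mathbb R^d$ and $s\ge0$,*

$$E\max_k\Big\{b_k-b_L+\langle G,\sigma_k-\sigma_L\rangle-\frac s2|\sigma_k-\sigma_L|^2\Big\}\ge\frac12\int_s^\infty m(t)\,dt.$$

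*In particular, $m$ is integrable and tends to zero.*

PROOF. Denote the maximum by $f(s)$, and let $k(s)$ be the smallest maximizer. The function $f$ is piecewise linear, and the choice $k=L$ shows that $f\ge0$. Outside a finite set, $f'(t)=-|\sigma_{k(t)}-\sigma_L|^2/2$. Thus

$$f(s)\ge\frac12\int_s^\infty|\sigma_{k(t)}-\sigma_L|^2\,dt.$$

The index $k(t)$ is also the smallest maximizer of $b_k+\langle Y_t,\sigma_k\rangle-t|\sigma_k|^2/2$, so it is a function of $Y_t$. Consequently $E|\sigma_{k(t)}-\sigma_L|^2\ge m(t)$. □

The second lemma bounds from below the information lost when an observation is replaced by one draw from the posterior distribution.

LEMMA 3.2. *Let $Z$ be a function of $L$, and let $J$ be a conditionally independent copy of $L$ given $(Y_s,Z)$. Put $\varepsilon=E|\sigma_L-E[\sigma_L\mid Y_s,Z]|^2$. Then*

$$I(L;J)\le I(L;Y_s,Z)-\tfrac14s^2\varepsilon.$$

PROOF. The triples $(L,J,Y_s)$ and $(J,L,Y_s)$ have the same law, and $Z$ is also a function of $J$. Conditional independence and the chain rule give

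$$I(L;Y_s,Z)=I(L;Y_s,Z,J)=I(L;J)+I(L;Y_s\mid J).$$

Given $J$, the vector $Y_s$ is normal with mean $s\sigma_J$ and identity covariance. Put $M=E[Y_s\mid L,J]$. By the remark after (3.2) and by symmetry,

$$I(L;Y_s\mid J)\ge\tfrac12E|M-s\sigma_J|^2=\tfrac14E\big(|M-s\sigma_J|^2+|M-s\sigma_L|^2\big)\ge\tfrac18s^2E|\sigma_L-\sigma_J|^2.$$

Finally, $E|\sigma_L-\sigma_J|^2=2\varepsilon$. □

3. We now estimate the two Black–Scholes prices.

PROPOSITION 3.3. *Let $a\in(0,\infty)^d$. For every law of $L$,*

$$(3.4)\qquad \log\mathbb B^{10\sigma}(a)\ge E\log a_L+\mathcal I(10)+5\int_{10}^\infty m(t)\,dt.$$

*Moreover, there is a point $y_0$, depending only on $a$ and $\sigma$, such that for every law of $L$,*

$$(3.5)\qquad -\log\mathbb W^{14\sigma}(a)\ge-E\log a_L+\frac{75}2E|\sigma_L-y_0|^2+\frac{11}2\int_0^\infty m(t)\,dt.$$

PROOF. Let $\psi$ be the density of $Y_\lambda$. By (2.2) and Jensen's inequality,

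$$\begin{aligned}\log\mathbb B^{\lambda\sigma}(a)&\ge E\log\frac{\max_ka_k\varphi(Y_\lambda-\lambda\sigma_k)}{\psi(Y_\lambda)}\\&=E\log a_L+\mathcal I(\lambda)+E\max_k\Big\{\log\frac{a_k}{a_L}+\lambda\langle G,\sigma_k-\sigma_L\rangle-\frac{\lambda^2}2|\sigma_k-\sigma_L|^2\Big\}.\end{aligned}$$

Lemma 3.1 with $s=\lambda=10$ and $b_k=\lambda^{-1}\log a_k$ gives (3.4).

For (3.5), let $X$ have density $\min_ka_k\varphi(x-14\sigma_k)/\mathbb W^{14\sigma}(a)$. Put

$$y_0=EX/14,\qquad V=14y_0-X,\qquad \tau_k=\sigma_k-y_0,\qquad \beta_k=-\log a_k+98|\tau_k|^2.$$

The vector $V$ is centered, and its density is $\min_ka_k\varphi(x+14\tau_k)/\mathbb W^{14\sigma}(a)$. Computing its entropy $D$ relative to the law of $G$, we find

$$(3.6)\qquad -\log\mathbb W^{14\sigma}(a)=D+F,\qquad F:=E\max_k\{\beta_k+14\langle V,\tau_k\rangle\}.$$

Let $\kappa$ be any index that is a measurable function of $G$. Under every coupling of $V$ and $G$ we have $F\ge E[\beta_\kappa+14\langle V,\tau_\kappa\rangle]$. The independent coupling gives $F\ge E\beta_\kappa$. Give this inequality weight $3/14$, and give weight $11/14$ to the inequality for the coupling in (3.2). Under the latter coupling,

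$$F\ge E[\beta_\kappa+11\langle V,\tau_\kappa\rangle]\ge E\Big[\beta_\kappa+11\langle G,\tau_\kappa\rangle-\frac{121}2|\tau_\kappa|^2\Big]-\frac12E|V-G|^2.$$

The last term is at least $-D$. Optimizing over $\kappa$ and using (3.6), we get

$$-\log\mathbb W^{14\sigma}(a)\ge E\max_k\Big\{-\log a_k+\frac{75}2|\tau_k|^2+11\langle G,\tau_k\rangle\Big\}.$$

Now apply Lemma 3.1 with $s=0$ and $11b_k=-\log a_k+75|\tau_k|^2/2$, noting that $E\langle G,\tau_L\rangle=0$. □

**4. The comparison theorem.** The following result involves the model only through its terminal values. It therefore applies to any strictly positive random variables $p_1,\dots,p_d$ with mean 1.

THEOREM 4.1. *Let $\sigma_1,\dots,\sigma_d$ be arbitrary vectors, and let $R$ be the tail entropy of the model relative to $\sigma$. Then, for every $a\in(0,\infty)^d$,*

$$(4.1)\qquad \mathbb B(a)\le e^R\,\mathbb B^{10\sigma}(a).$$

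*If $N_0=1$, then also*

$$(4.2)\qquad \mathbb W(a)\ge e^{-R}\,\mathbb W^{14\sigma}(a).$$

PROOF. We approach the best, or the worst, asset through a sequence of random numéraires. Steps (a)–(c) serve both inequalities. Step (d) proves (4.1), and step (e) proves (4.2).

Choose partitions $\mathcal P_n$ attaining $N_n$, and put $h_n=\log N_n$ and $s_n=10\cdot2^n$. We work under a probability measure $Q=q\,P$, with a random index $L=L(\omega)$. Both are specified in (d) and (e), and in each case they have the following property:

$(*)$ On $\{L=k\}$, the density $q$ is a positive constant times $p_i$, for some $i$ in the $\mathcal P_0$-class of $k$.

If $i$ and $l$ share a $\mathcal P_0$-class, then $\log(p_l/p_i)$ is $P_i$-integrable, because $E_i(p_l/p_i)=1$ and $\Lambda_{il}(12)<\infty$. By $(*)$, $\log(p_l/q)$ is therefore $Q$-integrable on $\{L=k\}$ whenever $l$ is in the $\mathcal P_0$-class of $k$. This makes all the expectations below finite.

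(a) *The chain.* Extend the probability space by an independent Brownian motion $W$, and realize the observations of Section 3 as

$$Y_s=s\sigma_L+W_{s^2}/s,\qquad s>0.$$

The functions $m$ and $\mathcal I$ refer to the law of $L$ under $Q$. Let $Z_n$ be the $\mathcal P_n$-class of $L$, and let $\mathcal G_n$ be generated by $Y_{s_0},\dots,Y_{s_n}$ and $Z_0,\dots,Z_n$. Draw $J_n$ from the conditional law of $L$ given $\mathcal G_n$, using fresh independent randomness for each $n$.

The sequence $(J_n)$ is conditionally independent of $\omega$ given $L$. For $l\le n$, the index $J_n$ belongs to the class $Z_l$. In particular, $J_n$ and $J_{n+1}$ share a $\mathcal P_n$-class. Given $\mathcal G_n$, these two indices are independent and each has the conditional law of $L$. Hence

$$(4.3)\qquad \tfrac12E_Q|\sigma_{J_n}-\sigma_{J_{n+1}}|^2=\varepsilon_n:=E_Q\big|\sigma_L-E_Q[\sigma_L\mid\mathcal G_n]\big|^2\le m(s_n).$$

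By the Brownian bridge property, the observations before $Y_s$ are conditionally independent of $L$ given $Y_s$. Each $Z_l$ has entropy at most $h_l$. Data processing and the chain rule thus give

$$(4.4)\qquad I(\omega;J_n,J_{n+1})\le I(L;\mathcal G_{n+1})\le\mathcal I(10)+h_0+g_n,$$

where

$$g_n=\mathcal I(s_{n+1})-\mathcal I(10)+h_1+\dots+h_{n+1}\ge0.$$

We also have

$$(4.5)\qquad E_Q\log(p_{J_n}/p_L)\longrightarrow0.$$

Indeed, this expectation equals

$$\sum_{k,l}Q(L=k,J_n=l)\,E_Q[\log(p_l/p_k)\mid L=k],$$

where the sum runs over pairs within a $\mathcal P_0$-class with $Q(L=k)>0$. If $\sigma_k\ne\sigma_l$, the probability tends to zero, since $E_Q|\sigma_{J_n}-\sigma_L|^2=2\varepsilon_n\to0$. If $\sigma_k=\sigma_l$, then $\Lambda_{kl}(12)\le0$, and the equality case of Jensen's inequality forces $p_k=p_l$ a.s.

(b) *One link.* Let $J,J'$ be random indices in a common $\mathcal P_n$-class, with $\log(p_J/q)$ and $\log(p_{J'}/q)$ integrable. Let $Q_{ij}$ be the law of $\omega$ given $(J,J')=(i,j)$. Apply (3.1) with the dual measure $P_i$ as the reference measure:

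$$z_nE_{Q_{ij}}\log(p_i/p_j)\le\Lambda_{ij}(z_n)+D(Q_{ij}\|P_i).$$

The average of $D(Q_{ij}\|P_i)$ over $(i,j)$ is $I(\omega;J,J')+E_Q\log(q/p_J)$. By (2.3),

$$(4.6)\qquad E_Q\log\frac{p_J}{p_{J'}}\le\frac{z_n+1}2E_Q|\sigma_J-\sigma_{J'}|^2+\frac1{z_n}\Big(I(\omega;J,J')+E_Q\log\frac q{p_J}\Big).$$

(c) *Summation.* Put $\mathcal A=\int_{10}^\infty m(t)\,dt$. For $n\ge1$ we have $z_n+1\le\frac52(s_n-s_{n-1})$. Since $m$ is nonincreasing,

$$\sum_{n\ge1}(z_n+1)m(s_n)\le\tfrac52\mathcal A.$$

By (3.3) and Chebyshev's integral inequality,

$$\mathcal I(s_{l+1})-\mathcal I(s_l)\le\tfrac32s_l\int_{s_l}^{s_{l+1}}m(t)\,dt.$$

As $\sum_{n\ge l}1/z_n=2/z_l$ and $3s_l/z_l=5/2$, it follows that

$$\sum_{n\ge0}\frac{g_n}{z_n}\le\frac52\mathcal A+\frac13\sum_{l\ge1}2^{-l}h_l.$$

Together with (4.3), these bounds give

$$(4.7)\qquad \sum_{n\ge1}(z_n+1)\varepsilon_n+\sum_{n\ge0}\frac{g_n}{z_n}\le5\mathcal A+\frac{R-h_0}3.$$

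(d) *The best-of option.* Let $L$ be the smallest maximizer of $a_kp_k$, and take $q=a_Lp_L/\mathbb B(a)$. Then $(*)$ holds with $i=k$. Put $A_n=E_Q\log(p_{J_n}/q)$. By (4.5),

$$(4.8)\qquad \lim_nA_n=\log\mathbb B(a)-E_Q\log a_L.$$

The difference $I(\omega;J_0)-A_0$ is the average over $i$ of the entropy of $\operatorname{Law}(\omega\mid J_0=i)$ relative to $P_i$, so it is nonnegative. Lemma 3.2 with $s=10$ now yields

$$A_0\le I(\omega;J_0)\le I(L;J_0)\le\mathcal I(10)+h_0-25\varepsilon_0.$$

Set $x_n=A_n-\mathcal I(10)-h_0+25\varepsilon_0$, so that $x_0\le0$. Apply (4.6) with $J=J_{n+1}$ and $J'=J_n$, and use (4.3) and (4.4). This gives

$$\Big(1+\frac1{z_n}\Big)x_{n+1}\le x_n+c_n,\qquad c_n:=(z_n+1)\varepsilon_n+\frac{25\varepsilon_0+g_n}{z_n}\ge0.$$

Hence $x_{n+1}^+\le x_n^++c_n$. Since $\sum_{n\ge0}1/z_n=1/6$, (4.7) shows that

$$\lim_nx_n\le\Big(13+\frac{25}6\Big)\varepsilon_0+5\mathcal A+\frac{R-h_0}3.$$

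The coefficient of $\varepsilon_0$ is smaller than the 25 gained from Lemma 3.2. Therefore $\lim_nA_n\le\mathcal I(10)+5\mathcal A+R$. Combining this with (4.8) and (3.4) proves (4.1).

(e) *The worst-of option.* Now $h_0=0$. Take $y_0$ from Proposition 3.3, and choose $j$ to minimize $|\sigma_j-y_0|$. Let $Q=P_j$, and let $L$ be the smallest minimizer of $a_kp_k$. Then $(*)$ holds with $i=j$. By Jensen's inequality,

$$(4.9)\qquad -\log\mathbb W(a)=-\log E_Q\frac{a_Lp_L}{p_j}\le-E_Q\log a_L+E_Q\log\frac{p_j}{p_L}.$$

Replace $J_0$ by the constant $j$, which preserves (4.4). With $r^2=E_Q|\sigma_L-y_0|^2$, the choice of $j$ gives

$$E_Q|\sigma_{J_0}-\sigma_{J_1}|^2=E_Q|\sigma_j-\sigma_L|^2\le4r^2.$$

Put $A'_n=E_Q\log(p_j/p_{J_n})$, so that $A'_0=0$. Applying (4.6) with $J=J_n$ and $J'=J_{n+1}$, we obtain $A'_{n+1}\le(1+1/z_n)A'_n+c'_n$, where

$$c'_0=26r^2+\frac{\mathcal I(10)+g_0}{z_0},\qquad c'_n=(z_n+1)\varepsilon_n+\frac{\mathcal I(10)+g_n}{z_n}\quad(n\ge1).$$

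We have $\prod_{n\ge1}(1+1/z_n)\le e^{1/12}\le12/11$, and (3.3) gives $\mathcal I(10)/6\le5\int_0^{10}m(t)\,dt$. Thus (4.5) and (4.7) imply

$$E_Q\log\frac{p_j}{p_L}\le\frac{12}{11}\Big(26r^2+5\int_0^\infty m(t)\,dt+\frac R3\Big)\le\frac{75}2r^2+\frac{11}2\int_0^\infty m(t)\,dt+R.$$

Inequality (4.2) follows from (4.9) and (3.5). □

COROLLARY 4.2. *Suppose that $\mathbb M_{ij}(K)\le\mathbb M^\sigma_{ij}(K)$ for all $i,j$ and $K>0$. Then, for all weights $a$,*

$$\mathbb B(a)\le\mathbb B^{10\sigma}(a),\qquad \mathbb W(a)\ge\mathbb W^{14\sigma}(a).$$

PROOF. By Proposition 2.2(i), $N_n=1$ for all $n$. □

REMARK 4.3. Let all weights but two tend to zero. Domination of all best-of prices by those of a Black–Scholes model then implies domination of all exchange options by the same model. So does the reverse domination of all worst-of prices. The three forms of domination are therefore equivalent up to universal factors in $\sigma$.

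REMARK 4.4. No constant multiplies the prices in Corollary 4.2, so a strike can be subtracted from both sides. Suppose that cash is one of the assets and has volatility vector zero. Then calls on the maximum and puts on the minimum are bounded by their Black–Scholes prices at $10\sigma$ and $14\sigma$, respectively, however far out of the money they are.

**5. Applications: Hedges, experiments and models.** 1. The bounds of Corollary 4.2 can be enforced by static positions in the assets and in exchange options. Call

$$h(y)=\sum_iw_iy_i+\sum_{i,j,K}x_{ijK}(y_i-Ky_j)^+,\qquad y\in\mathbb R_+^d,$$

an *exchange portfolio* if the sum is finite, $w_i\in\mathbb R$ and $x_{ijK}\ge0$. Its cost at the volatilities $\sigma$ is

$$c^\sigma(h)=\sum_iw_i+\sum_{i,j,K}x_{ijK}\mathbb M^\sigma_{ij}(K).$$

THEOREM 5.1. *For all $\sigma$, $a$ and $\delta>0$ there are exchange portfolios $h$ and $h'$ such that, on $\mathbb R_+^d$,*

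$$h(y)\ge\max_ka_ky_k,\qquad -h'(y)\le\min_ka_ky_k,$$

*and*

$$c^\sigma(h)\le\mathbb B^{10\sigma}(a)+\delta,\qquad -c^\sigma(h')\ge\mathbb W^{14\sigma}(a)-\delta.$$

PROOF. For a set $\mathcal K$ of strikes, let $U_{\mathcal K}$ be the maximum of $\sum_ka_k\pi_{kk}$ over nonnegative $d\times d$ matrices $\pi$ satisfying

$$\sum_k\pi_{ik}=1,\qquad \sum_k(\pi_{ik}-K\pi_{jk})^+\le\mathbb M^\sigma_{ij}(K)\qquad\text{for all }i,j\text{ and }K\in\mathcal K.$$

The constant matrix with entries $1/d$ is feasible.

Suppose first that $\mathcal K=(0,\infty)$. Since $\mathbb M^\sigma_{ij}(K)\to0$ as $K\to\infty$, each column of a feasible matrix is either zero or strictly positive. After the zero columns are deleted, the rows are equivalent probability measures on a finite set. Their densities with respect to the uniform measure satisfy the hypothesis of Corollary 4.2. Hence

$$\sum_ka_k\pi_{kk}\le\sum_k\max_ia_i\pi_{ik}\le\mathbb B^{10\sigma}(a).$$

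By compactness, some finite $\mathcal K$ has $U_{\mathcal K}\le\mathbb B^{10\sigma}(a)+\delta$. For this $\mathcal K$ the problem is a linear program. Its Lagrange multipliers define an exchange portfolio $h$ with

$$U_{\mathcal K}=c^\sigma(h)+\sup_{\pi\ge0}\sum_k\big(a_k\pi_{kk}-h(\pi_{1k},\dots,\pi_{dk})\big).$$

The supremum is finite, so it is zero by homogeneity. Thus $h(y)\ge a_ky_k$ for all $k$ and $y$, and $c^\sigma(h)=U_{\mathcal K}$. The same argument with the objective $-\sum_ka_k\pi_{kk}$ gives $h'$. □

REMARK 5.2. A long portfolio with initial value 1 is itself a positive martingale. Theorem 4.1 therefore applies to maxima and minima of baskets, and so, for example, to the sum of the $n$ best assets. The relevant dual problems then concern ratios of two baskets, and one vector $\sigma_k$ is assigned to each basket.

2. The dual measures form a statistical experiment. Its Rényi divergences are $D_\alpha(P_i\|P_j)=\Lambda_{ij}(\alpha-1)/(\alpha-1)$. Theorem 4.1 thus has a statistical form, valid for every prior.

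THEOREM 5.3. *Let $P_1,\dots,P_d$ be probability measures with*

$$D_\alpha(P_i\|P_j)\le\tfrac\alpha2|\sigma_i-\sigma_j|^2\qquad\text{for all }i,j\text{ and }\alpha>1.$$

*Let $L$ have any law, and let $X$ have conditional law $P_L$ given $L$. Put $Y=10\sigma_L+G$, with $G$ independent of $L$. Then the least probability of error in recovering $L$ from $X$ is at least the least probability of error in recovering it from $Y$. Moreover,*

$$I(L;X)\le I(L;Y).$$

PROOF. The measures are equivalent, since the divergences are finite. Take $P=P_1$ and $p_k=dP_k/dP$; then $R=0$. Let $a$ be the law of $L$, and discard indices of probability zero. The largest probabilities of correct recovery are $\mathbb B(a)$ and $\mathbb B^{10\sigma}(a)$. The first assertion is therefore (4.1).

For $\alpha>1$, let $\xi_1,\dots,\xi_d$ be independent with distribution function $\exp(-x^{-\alpha})$ on $(0,\infty)$. For $y\in\mathbb R_+^d$,

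$$E\max_k\xi_ky_k=\Gamma(1-1/\alpha)\Big(\sum_ky_k^\alpha\Big)^{1/\alpha}.$$

Apply (4.1) with the weights $\xi_ka_k^{1/\alpha}$ and average over $\xi$. This gives

$$E\Big(\sum_ka_kp_k^\alpha\Big)^{1/\alpha}\le\int\Big(\sum_ka_k\varphi(y-10\sigma_k)^\alpha\Big)^{1/\alpha}dy.$$

Both sides equal 1 at $\alpha=1$, and their right derivatives there are $I(L;X)$ and $I(L;Y)$. Differentiation under the integral is justified by dividing each density by the mixture density, since the $k$th ratio is at most $1/a_k$. □

The hypothesis of Theorem 5.3 is the Euclidean version of zero-concentrated differential privacy [Bun and Steinke (2016)]. No mechanism satisfying it reveals more, in either sense, than the Gaussian mechanism with ten times the signal.

3. We turn to models with jumps. Their dual cumulants are typically quadratic only up to an order determined by the size of the jumps.

COROLLARY 5.4. *Let $\rho$ be a pseudometric on the assets such that (2.3) holds whenever $z\ge1$ and $z\rho_{ij}\le1$. Let $N(\varepsilon)$ be the least number of sets of $\rho$-diameter at most $\varepsilon$ that cover the assets. Then the tail entropy in Theorem 4.1 satisfies*

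$$R\le24\int_0^{1/12}\log N(\varepsilon)\,d\varepsilon.$$

*In particular, if $\rho_{ij}\le\rho_*$ for all pairs, then $e^R\le d^{24\rho_*}$. If also $\rho_*\le1/12$, then $N_0=1$.*

PROOF. We have $N_n\le N(1/z_n)$ and $2^{-n}=24(1/z_n-1/z_{n+1})$, and the function $N$ is nonincreasing. □

For instance, let $H$ be quasi-left-continuous, and let the jumps of $H^i-H^j$ be bounded in absolute value by $\rho_{ij}$. By Proposition 2.2(ii), the corollary applies as soon as

$$u^\top C_Tu+\big((u^\top x)^2e^{1+x^i}\big)*\nu_T\le v_{ij}^2\qquad\text{a.s., for all }u=\mathbf e_i-\mathbf e_j.$$

The next example has unbounded jumps.

EXAMPLE 5.5 (Generalized hyperbolic models). Consider the $d$-dimensional version of Example 5.9 in EPS. Write $|x|_\Delta^2=x^\top\Delta x$, and suppose that

$$H_T=b+V\Delta\beta+\sqrt V\,\Delta^{1/2}G.$$

Here $V$ is generalized inverse Gaussian and independent of $G$, and $\ell(t)=\log Ee^{tV}$ is finite for $2t<\alpha^2-|\beta|_\Delta^2$. The martingale condition determines $b$. Assume that $r_0:=\max_k|\beta+\mathbf e_k|_\Delta<r<\alpha$, and put

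$$M=\max_{0\le t\le r}\Big\{\ell'\Big(\frac{t^2-|\beta|_\Delta^2}2\Big)+t^2\ell''\Big(\frac{t^2-|\beta|_\Delta^2}2\Big)\Big\}.$$

With $u=\mathbf e_i-\mathbf e_j$ and $\vartheta=\mathbf e_i+zu$,

$$\Lambda_{ij}(z)=\vartheta^\top b+\ell\big((|\beta+\vartheta|_\Delta^2-|\beta|_\Delta^2)/2\big).$$

On the interval $-1\le z\le(r-r_0)/|u|_\Delta$ we have $|\beta+\vartheta|_\Delta\le r$, so the Cauchy–Schwarz inequality gives $\Lambda_{ij}''(z)\le M|u|_\Delta^2$. Thus $\Lambda_{ij}(z)-z(z+1)M|u|_\Delta^2/2$ is concave on this interval. It vanishes at $-1$ and $0$, and is therefore nonpositive to the right of $0$. Corollary 5.4 applies with

$$\sigma_k=\sqrt M\,\Delta^{1/2}\mathbf e_k,\qquad \rho_{ij}=\frac{|\mathbf e_i-\mathbf e_j|_\Delta}{r-r_0}.$$

4. We do not claim that the constants 10 and 14 are optimal. The last three examples show that the form of the theorem is necessary.

EXAMPLE 5.8 (The volatility must be increased). Let $\sigma_k=v\mathbf e_k/\sqrt2$, and let $\Phi$ be the standard normal distribution function. Choose $t$ with

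$$(d-1)t+t'=1,\qquad t':=\Phi(\Phi^{-1}(t)+v).$$

On $\{1,\dots,d\}$, let $P$ be uniform, and let $P_i$ give mass $t'$ to $i$ and mass $t$ to every other point. For $i\ne j$ and $K\ge1$ we have $\mathbb M_{ij}(K)=(t'-Kt)^+$. This is at most $\mathbb M^\sigma_{ij}(K)$, because some half-space has probabilities $t'$ and $t$ under the two Gaussian dual measures. Put–call parity extends the inequality to $K<1$.

With unit weights, as $v\to0$,

$$\mathbb B=1+(d-1)\Phi'(\Phi^{-1}(1/d))\,v+o(v),\qquad \mathbb B^{\lambda\sigma}=1+\frac{\lambda v}{\sqrt2}E\max_kG_k+o(v).$$

Both $(d-1)\Phi'(\Phi^{-1}(1/d))$ and $E\max_kG_k$ are asymptotic to $\sqrt{2\log d}$. The best universal constant for best-of options in Corollary 4.2 therefore lies between $\sqrt2$ and 10.

EXAMPLE 5.9 (The entropy factor is needed). Let $T=1$ and $0<\eta\le1/4$. Take independent compound Poisson processes $H^k$ with unit intensity, exponential jumps of mean $\eta$, and drift $-\eta/(1-\eta)$. For $z\le1/(2\eta)$, the left side of (2.4) is at most $144\eta^2$. Corollary 5.4 applies with $\sigma_k=6\sqrt2\,\eta\,\mathbf e_k$ and gives $e^R\le d^{48\eta}$.

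With probability $1-e^{-1}$, some component has a jump larger than $\eta\log d$. With unit weights, it follows that

$$\mathbb B\ge(1-e^{-1})e^{-1/3}d^\eta.$$

On the other hand, bounding the maximum by the $\ell^r$-norm gives $\mathbb B^{\lambda\sigma}\le d^{1/r}\exp((r-1)\lambda^2|\sigma_1|^2/2)$ for every $r\ge1$. Hence $\mathbb B^{\lambda\sigma}=d^{o(1)}$ for each fixed $\lambda$. A power of $d$ with exponent proportional to the jump size cannot be avoided.

EXAMPLE 5.10 (General convex payoffs are not controlled). Let $\sigma=(-\varepsilon,0,\varepsilon)$, and take as the model the Black–Scholes model with volatilities $(\varepsilon,0,\varepsilon)$. The hypothesis of Corollary 4.2 holds. The payoff $(S^1_T+S^3_T-2S^2_T)^+$ has a price of exact order $\varepsilon$ in the model, while its Black–Scholes price at $\lambda\sigma$ is $O(\varepsilon^2)$ for every fixed $\lambda$. Exchange options between single assets therefore give no comparison of this kind for all convex payoffs, even when $d=3$.
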